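# A posteriori error estimates in H(d) that are uniform in the coefficients, the polynomial degree and the domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the problem $d^*(\varepsilon\,du)+\kappa u=f$ on differential $k$-forms, Li and Zikatanov gave an error estimator that is robust in $\varepsilon$ and $\kappa$. Its constants depend on the polynomial degree, the domain and the boundary conditions. We give a computable, locally efficient estimator whose constants depend on none of these, for all $0\le k<n$ in every dimension $n\ge2$. The main tool is a commuting, moment-preserving polynomial filter with degree-independent bounds. It also yields $p$-robust saturation on simplicial meshes in every dimension.

## 1. Introduction

### 1.1 Setting

Let $n\ge 2$ and $0\le k\le n-1$. Let $\mathcal T$ be a conforming simplicial mesh of a bounded polyhedral domain $\Omega\subset\mathbb R^n$. A *face* is a subsimplex of any dimension, elements included, and a *facet* is a face of dimension $n-1$. Let $\Gamma$ be a union of closed boundary facets. We make one qualitative geometric assumption.

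**(PL)** At each point of $\overline\Omega$, some piecewise linear, positively homogeneous homeomorphism maps the tangent cone of $\overline\Omega$ onto $O_m=\{y\in\mathbb R^n:y_1,\dots,y_m\ge0\}$, with $m\in\{0,1,2\}$. It maps the tangent cone of $\Gamma$ onto a possibly empty union of facets of $O_m$.

This holds whenever $\partial\Omega$ and the relative boundary of $\Gamma$ are locally Lipschitz graphs. Indeed, the graph functions are then piecewise linear. One subtracts them and, at boundary points of $\Gamma$, maps a half-plane piecewise linearly onto a quadrant.

Let $V^j$ be the space of $L^2$ $j$-forms $v$ with $dv\in L^2$ and $\operatorname{tr}v=0$ on $\Gamma$. Let $\varepsilon,\kappa>0$ be constant on each element. For $f\in L^2\Lambda^k(\Omega)$, let $u\in V^k$ solve
$$(\varepsilon\,du,dv)+(\kappa u,v)=(f,v)\qquad\forall v\in V^k .$$
For $n=3$ and $k=0,1,2$ these are the reaction–diffusion, definite Maxwell and grad–div problems. The energy norm is $\|v\|_E^2=(\varepsilon\,dv,dv)+(\kappa v,v)$.

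Let $u_h\in V^k$ be piecewise polynomial, and assume that its residual
$$\mathcal R_h(v)=(f-\kappa u_h,v)-(\varepsilon\,du_h,dv)$$
vanishes on the Whitney forms in $V^k$. This covers Galerkin solutions in $\mathcal P_p\Lambda^k$ and $\mathcal P_p^-\Lambda^k$ for all $p\geq 1$, and also arbitrarily varying degrees.

Write $d^*$ for the elementwise codifferential and $\iota$ for contraction. On a facet $F\not\subset\Gamma$ put $[\![\iota_\nu B]\!]=\sum_{T\supset F}\iota_{\nu_T}B|_T$, where $\nu_T$ is the outer normal. The element and jump residuals are
$$R=f-\kappa u_h-d^*(\varepsilon\,du_h),\qquad J=[\![\iota_\nu\,\varepsilon\,du_h]\!].$$

Let $\gamma$ bound the ratio of diameter to inradius of every element, and also the ratios $\varepsilon_T/\varepsilon_{T'}$ and $\kappa_T/\kappa_{T'}$ for touching elements. For constant coefficients, $\gamma$ is just the shape-regularity constant. Fix $\theta\in(0,1]$.

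Throughout, **$X\lesssim Y$ means $X\le CY$ with $C=C(n,\gamma,\theta)$**, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

### 1.2 Previous results

*Robustness in the coefficients.* Take constant coefficients, $1\le k\le n-1$ and piecewise $H^1$ data. Put $A=f-\kappa u_h$ and $\bar h=\min(\varepsilon^{-1/2}h,\kappa^{-1/2})$. Li and Zikatanov [LZ, Theorem 5.8] proved that
$$\eta_{\rm LZ}=\kappa^{-1/2}\big(\|h\,d^*A\|+\|h^{1/2}[\![\iota_\nu A]\!]\|\big)+\|\bar hR\|+\varepsilon^{-1/4}\|\bar h^{1/2}J\|$$
is equivalent to $\|u-u_h\|_E$ up to oscillation, uniformly in $\varepsilon$ and $\kappa$. This improved Schöberl's estimate [S]. The constants depend on $\Omega$, $\Gamma$ and the degree $p$. Section 6 shows that $\eta_{\rm LZ}$ can overestimate the error by a factor of at least order $p$. For $k=0$, coefficient-robust estimators for fixed degree are given in [V, AV, SV].

*Robustness in the degree.* For $\kappa=0$ and $n\le3$, equilibrated estimators are $p$-robust for the Poisson problem [BPS, EV] and the curl–curl problem [GGPS, CV1]. Li [L1] obtained $p$-robust estimators in $H(\mathrm{curl})$ and $H(\mathrm{div})$ for $\varepsilon=\kappa=1$. On general domains his reliability constant depends on $\Omega$, and the lowest-order edge element is excluded.

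*Saturation.* For the Poisson problem on triangles, Canuto, Nochetto, Stevenson and Verani [CNSV1] observed numerically that local problems of degree $p+\lceil\theta p\rceil$ capture a fixed fraction of the residual. They proved a saturation property on the square in [CNSV2]. Triangular meshes are the subject of a recent preprint of Ding and Li [DL], and we claim no priority for saturation in two dimensions.

To our knowledge, no computable local estimator has been proved robust in the coefficients and the degree simultaneously on simplicial meshes, even for $k=0$.

### 1.3 New results

For a vertex $a$, let $\omega_a$ be the union of the elements containing $a$, and $h_a$ its diameter. Let $\Sigma_a$ be the union of the facets that contain $a$ and do not lie in $\Gamma$.

Let $V_a^j$ consist of the forms in $H\Lambda^j(\omega_a)$ whose trace vanishes on the facets opposite to $a$ and on the facets in $\Gamma$. Extended by zero, these forms lie in $V^j$. Let $V_{a,q}^k\subset V_a^k$ be the subspace of piecewise polynomial forms of degree at most $q$. For a functional $\mathcal R$ put
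$$\|\mathcal R\|_{*,a}=\sup_{0\neq v\in V_a^k}\frac{\mathcal R(v)}{\|v\|_E},\qquad \|\mathcal R\|_{*,a,q}=\sup_{0\ne v\in V_{a,q}^k}\frac{\mathcal R(v)}{\|v\|_E}.$$

Let $\varepsilon_a,\kappa_a$ be the maxima of the coefficients on $\omega_a$. Let $p_a\ge1$ be any integer not less than the degree of $u_h$ on $\omega_a$. Set
$$\ell_a=(\varepsilon_a/\kappa_a)^{1/2},\qquad \delta_a=h_a/p_a^2,\qquad q_a=\lceil(1+\theta)(p_a+n+1)\rceil .$$
Call $a$ *resolved* if $\delta_a\le\ell_a$. Define
$$\eta_a=\begin{cases}\|\mathcal R_h\|_{*,a,q_a},& a\text{ resolved},\\[2pt] \kappa_a^{-1/2}\|R\|_{\omega_a}+(\varepsilon_a\kappa_a)^{-1/4}\|J\|_{\Sigma_a},& a\text{ unresolved}.\end{cases}$$
In the first case $\eta_a$ is the energy norm of the solution of one discrete local Dirichlet problem, in the spirit of [BR]. That problem has $O(p_a^n)$ unknowns, whatever $\varepsilon$ and $\kappa$ are. In the second case $\eta_a$ is explicit.

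With infima over discontinuous piecewise polynomial forms $f_h$ of degree at most $p_a$, define
$$\operatorname{osc}_a=\begin{cases}\inf\|(f-f_h,\cdot)\|_{*,a},& a\text{ resolved},\\[2pt] \inf\kappa_a^{-1/2}\|f-f_h\|_{\omega_a},& a\text{ unresolved}.\end{cases}$$

**Theorem 1.** For every $f\in L^2\Lambda^k(\Omega)$,
$$\|u-u_h\|_E^2\lesssim\sum_a\eta_a^2+\sum_{a\text{ resolved}}\operatorname{osc}_a^2 .$$
Conversely, $\eta_a\le\|u-u_h\|_{E,\omega_a}$ at resolved vertices, and $\eta_a\lesssim\|u-u_h\|_{E,\omega_a}+\operatorname{osc}_a$ at unresolved vertices. In particular, if $f$ is piecewise polynomial of degree at most $p_a$ on each $\omega_a$, then
$$\|u-u_h\|_E^2\approx\sum_a\eta_a^2 .$$

The constants are independent of the sizes of $\varepsilon$ and $\kappa$, of the mesh sizes and degrees, and of the geometry and topology of $(\Omega,\Gamma)$.

The oscillation has computable bounds of the usual kind. One always has $\operatorname{osc}_a\lesssim\kappa_a^{-1/2}\|f-f_h\|_{\omega_a}$. If $f$ is piecewise $H^1$, then Lemma 6 also gives
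$$\operatorname{osc}_a\lesssim\|\bar h(f-f_h)\|_{\omega_a}+\kappa_a^{-1/2}\big(h_a\|d^*(f-f_h)\|_{\omega_a}+h_a^{1/2}\|[\![\iota_\nu(f-f_h)]\!]\|_{\Sigma_a}\big).$$

Theorem 1 rests on the following saturation theorem.

**Theorem 2.** Let $\mathcal R(v)=(A,v)-(B,dv)$, where $A$ and $B$ are piecewise polynomial forms of degree at most $p_a$ on $\omega_a$. If $\ell_a\ge h_a/p_a^2$, then
$$\|\mathcal R\|_{*,a}\lesssim\|\mathcal R\|_{*,a,q_a}.$$

The threshold $h_a/p_a^2$ is sharp up to a constant factor (Section 6). For $k=0$, letting $\kappa\to0$ gives $p$-robust saturation for the Laplacian in every dimension and for every $\theta\in(0,1]$.

Our constants are not explicit, so Theorem 1 is not a constant-free upper bound. We also do not claim robustness with respect to large coefficient jumps between neighbouring elements; compare [L2].

## 2. A commuting polynomial filter

On a simplex with vertices $a_i$ and barycentric coordinates $\lambda_i$, let $\partial_{ij}$ be the derivative along $a_i-a_j$. Let $X_i$ denote the vector field $a_i-x$, and also the derivative along it, so that $X_i=\sum_j\lambda_j\partial_{ij}$. These derivatives act on forms coefficientwise. Until the final scaling step, an $m$-simplex carries the measure of the standard simplex in $\mathbb R^m$.

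For a polynomial $z$ of degree at most $N$, $N\ge1$, on a standard simplex $F$ of dimension between $1$ and $n$, we have
$$\|\nabla z\|_F\lesssim N^2\|z\|_F,\qquad \|z\|_{\partial F}\lesssim N\|z\|_F,\qquad \|z\|_F^2\le2\int_{\{\min_i\lambda_i\ge c_0N^{-2}\}}|z|^2, \tag{2.1}$$
with $c_0=c_0(n)\in(0,1)$. The first bound is the classical $L^2$ Markov inequality. The second follows from it and the multiplicative trace inequality. For the third, apply the second on the simplices $\{\lambda_i\ge t\}$ and integrate over $0<t<c_0N^{-2}$.

### 2.1 Jacobi operators in the unweighted norm

Let $F$ have dimension $m\le n$. Let $I$ be a proper subset of its vertices and put $b=\prod_{i\in I}\lambda_i$. Define
$$G_Iz=-b^{-1}\sum_{i<j}\partial_{ij}(b\lambda_i\lambda_j\partial_{ij}z)=-\sum_{i<j}\lambda_i\lambda_j\partial_{ij}^2z-\sum_{i\in F}X_iz-\sum_{i\in I}X_iz .$$
Up to terms of lower degree, $G_I$ multiplies a polynomial of degree $r$ by $r(r+m+|I|)$. The operator $G_I$ is symmetric for the weight $b$. We need a bound without that weight, and obtain it with slowly varying weights, as in Davies' method for heat kernels.

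**Lemma 3.** For complex $z\in\mathcal P_N(F)$ and $t\in\mathbb R$,
$$\|e^{\mathrm itG_I/N^2}z\|_F\lesssim(1+|t|)^n\|z\|_F .$$

*Proof.* The case $m=0$ is trivial. For $s>0$ put $\psi=\prod_{i\in I}(\lambda_i+s)^{-1}$ and $\rho=b\psi$. We first show
$$\int_F\rho\,\lambda_i\lambda_j|\partial_{ij}z|^2\le4N(N+1)\int_F\rho|z|^2. \tag{2.2}$$

It suffices to prove this on each segment parallel to $a_i-a_j$. On such a segment $\lambda_i=x$ and $\lambda_j=c-x$, with $0\le x\le c$. The weight $\rho$ is a constant multiple of $\rho_i(x)\rho_j(c-x)$, where $\rho_i(x)=x/(x+s)$ for $i\in I$ and $\rho_i=1$ otherwise. Write $\rho_i(x)=\mu_i([0,x])$ with a positive measure $\mu_i$ on $[0,\infty)$. By concavity,
$$\int(x-\alpha)_+\,d\mu_i(\alpha)=\int_0^x\rho_i\ge\tfrac12x\rho_i(x).$$
For $\alpha+\beta<c$, expansion in Legendre polynomials gives
$$\int_\alpha^{c-\beta}(x-\alpha)(c-\beta-x)|z'|^2\,dx\le N(N+1)\int_\alpha^{c-\beta}|z|^2\,dx .$$
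Integrating against $d\mu_i(\alpha)\,d\mu_j(\beta)$ proves (2.2).

Now let $z(t)=e^{\mathrm itG_I/N^2}z$. Integration by parts along the same segments gives
$$\frac d{dt}\int_F\rho|z(t)|^2=-\frac2{N^2}\operatorname{Im}\sum_{i<j}\int_F\rho\,\lambda_i\lambda_j(\partial_{ij}\log\psi)\,\partial_{ij}z(t)\,\overline{z(t)} .$$
Since $\sqrt{\lambda}/(\lambda+s)\le1/(2\sqrt s)$, we have $\sqrt{\lambda_i\lambda_j}\,|\partial_{ij}\log\psi|\le s^{-1/2}$. By (2.2) and Cauchy–Schwarz, the right side is bounded in modulus by $CN^{-1}s^{-1/2}\int_F\rho|z(t)|^2$.

Given $t_0$, choose $s=(1+|t_0|)^2/N^2$. Gronwall's inequality and $\rho\le1$ give $\int_F\rho|z(t_0)|^2\lesssim\|z\|_F^2$. On the set where all $\lambda_i\ge c_0N^{-2}$, we have $\rho\gtrsim(1+|t_0|)^{-2n}$. The last inequality of (2.1) finishes the proof. ∎

### 2.2 The filter

Call a form *regular* if it is smooth on each closed simplex of some simplicial subdivision of the mesh and has single-valued traces on all simplices of that subdivision.

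**Proposition 4.** Let $p\ge1$, $q=\lceil(1+\theta)(p+n+1)\rceil$ and $\delta=h_a/p^2$. In every form degree $0,\dots,n$ there is a linear map $\Pi$ from regular forms on $\omega_a$ to conforming piecewise polynomial forms of degree at most $q$ on the original mesh, with the following properties.

(a) $d\Pi=\Pi d$. If $\operatorname{tr}_Fw=0$ on a face $F$, then $\operatorname{tr}_F\Pi w=0$.

(b) On each element $T$, the form $w-\Pi w$ is $L^2(T)$-orthogonal to all polynomial forms of degree at most $p$.

(c) With the sum over all faces of $T$, including $T$ itself,
$$\|\Pi w\|_T\lesssim\sum_{F\subset T}\delta^{(n-\dim F)/2}\big(\|\operatorname{tr}w\|_F+\delta\|\operatorname{tr}dw\|_F\big).$$

*Proof.* In this proof $k$ denotes any form degree. The filter will be a smoothed spectral sum, of de la Vallée Poussin type, for an extension of the Wright–Fisher operator to forms.

**Step 1: the operator.** On any simplex define
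$$\mathcal Lv=-\sum_{i<j}\lambda_i\lambda_j\partial_{ij}^2v-\sum_id\lambda_i\wedge\iota_{X_i}(X_iv).$$
This definition is affine invariant and independent of the vertex numbering. The operator commutes with the trace onto any face $F$. Indeed, terms with an index outside $F$ have zero trace, and the vector fields in the remaining terms are tangent to $F$.

Use coordinates $x_i=\lambda_i$, $1\le i\le n$, and put $E=\sum x_i\partial_i$. Then $X_0=-E$ and $X_i=\partial_i-E$. On $k$-forms we have $\sum dx_i\wedge\iota_{e_i}=k$ and $\sum dx_i\wedge\iota_x\partial_i=E-\iota_xd$. Therefore
$$\sum_{i<j}\lambda_i\lambda_j\partial_{ij}^2=\sum_{i\ge1} x_i\partial_i^2-E^2+E,$$
$$\sum_id\lambda_i\wedge\iota_{X_i}X_i=\sum_{i\ge1} dx_i\wedge\iota_{e_i}\partial_i-(k+1)E+\iota_xd .$$
It follows that
$$\mathcal L=\underbrace{E(E+k)-\iota_xd}_{\mathcal L_0}-\sum_{i\ge1}(x_i\partial_i+dx_i\wedge\iota_{e_i})\,\partial_i. \tag{2.3}$$

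Each term of the last sum is the product of the Lie derivatives along $x_ie_i$ and $e_i$. It therefore commutes with $d$, and it lowers the polynomial degree.

Let $v$ be a $k$-form with coefficients homogeneous of degree $r$. Cartan's formula gives $d\iota_xdv=(r+k)\,dv$. Hence
$$d\mathcal L_0v=(r-1)(r+k)\,dv=\mathcal L_0dv,$$
and so $d\mathcal L=\mathcal Ld$.

On such forms we also have $(\iota_xd)^2=(r+k)\iota_xd$. The eigenvalues of $\mathcal L_0$ on them thus lie in $\{r(r+k),(r-1)(r+k)\}$, and $\mathcal L_0=0$ for $r=0$. So $\mathcal L$ has real spectrum on polynomial forms. Taking leading parts, we obtain:

$$\text{a generalized eigenform of exact degree } r\text{ has eigenvalue at least }r(r-1). \tag{2.4}$$

The same computation applies on simplices of lower dimension.

**Step 2: components.** Let $T$ be the standard $n$-simplex. For an oriented $k$-face $\sigma=(\sigma_0,\dots,\sigma_k)$, define a scalar function on $T$ and a scalar operator by
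$$v_\sigma=v(a_{\sigma_1}-a_{\sigma_0},\dots,a_{\sigma_k}-a_{\sigma_0}),\qquad L_\sigma=-\sum_{i<j}\lambda_i\lambda_j\partial_{ij}^2-\sum_{i\in\sigma}X_i .$$
Number the vertices so that $\sigma=(0,\dots,k)$. Then $v_\sigma$ is the coefficient of $dx_1\wedge\dots\wedge dx_k$, and
$$L_\sigma=E(E+k)-\sum_{i=1}^nx_i\partial_i^2-\sum_{i=1}^k\partial_i.$$
Comparison with (2.3) gives
$$(\mathcal Lv)_\sigma=L_\sigma v_\sigma-(-1)^k\sum_{j\notin\sigma}\lambda_j\,(dv)_{(\sigma,j)}. \tag{2.5}$$
Applying this formula to the closed form $dv$ gives, for each $(k+1)$-face $\tau$,
$$(d\mathcal Lv)_\tau=L_\tau(dv)_\tau. \tag{2.6}$$

Let $F\supset\sigma$ be an $m$-face. Let $I$ be the set of vertices of $F$ outside $\sigma$, and put $F_i=F\cap\{\lambda_i=0\}$. On $F$ we have $L_\sigma=G_\emptyset+\sum_{i\in I}X_i$.

The operator $G_\emptyset$ is symmetric in $L^2(F)$. The field $X_i$ has divergence $-m$, is tangent to every facet of $F$ other than $F_i$, and satisfies $X_i\lambda_i=1$ on $F_i$. Hence, for scalar polynomials $y$ and $z$,
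$$\int_F(L_\sigma y)\,z=\int_Fy\,(G_I+m|I|)z-\sum_{i\in I}\int_{F_i}yz. \tag{2.7}$$
The same holds with $\tau$ in place of $\sigma$.

**Step 3: the action on moments is triangular.** Let $Q_N^F$ be the $L^2(F)$ projection onto $\mathcal P_N(F)$. Fix an orientation of each face, and let $Y_Nv$ be the list of all the polynomials
$$y_{\sigma,F}=Q_N^F(v_\sigma|_F)\quad(\sigma\subset F),\qquad y'_{\tau,F}=Q_{N+1}^F((dv)_\tau|_F)\quad(\tau\subset F).$$
Here $\sigma$ runs over $k$-faces and $\tau$ over $(k+1)$-faces. On the full product of these polynomial spaces use the norm
$$|(y,y')|_N=\sum_{\sigma\subset F}N^{\dim F-n}\|y_{\sigma,F}\|_F+\sum_{\tau\subset F}N^{\dim F-n-2}\|y'_{\tau,F}\|_F .$$

Equations (2.5)–(2.7) show that
$$Y_N\mathcal L=\mathbf M_NY_N,\qquad\mathbf M_N=\mathbf D+\mathbf U,$$
where $\mathbf D$ and $\mathbf U$ are as follows.

The operator $\mathbf D$ is block diagonal. Its blocks are the $L^2(F)$-adjoints of $G_I+m|I|$ on $\mathcal P_N(F)$ or $\mathcal P_{N+1}(F)$. Their eigenvalues are $(r+m)(r+|I|)$ with $0\le r\le N+1$. Lemma 3 gives $\|e^{\mathrm it\mathbf D/N^2}\|\lesssim(1+|t|)^n$.

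The operator $\mathbf U$ has two kinds of entries.

* The boundary terms in (2.7) map a block on $F_i$ to the corresponding block on $F$. By (2.1), their $L^2$ operator norm is $\lesssim N$.
* The last term of (2.5) maps $y'_{(\sigma,j),F}$ to $\pm Q_N^F(\lambda_jy'_{(\sigma,j),F})$ in the block $(\sigma,F)$. Only $j\in F$ contributes. These maps have $L^2$ operator norm at most $1$.

With the chosen weights, $\|\mathbf U\|\lesssim N^2$.

List first the blocks $y'$ by increasing $\dim F$, and then the blocks $y$ by increasing $\dim F$. In this order $\mathbf U$ is strictly triangular. The number of blocks is bounded in terms of $n$, so the iterated Duhamel formula for $e^{\mathrm it(\mathbf D+\mathbf U)/N^2}$ terminates after a bounded number of terms. We conclude that
$$\operatorname{spec}\mathbf M_N\subset[0,(N+n+1)^2],\qquad\|e^{\mathrm it\mathbf M_N/N^2}\|\lesssim(1+|t|)^{c(n)}. \tag{2.8}$$

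**Step 4: definition of $\Pi$.** Fix a real $g\in C_c^\infty(\mathbb R)$ that equals $1$ near $[0,1]$ and vanishes near $[(1+\theta)^2,\infty)$. For a real matrix $M$ with real spectrum, put
$$g(M)=\frac1{2\pi}\int\hat g(t)\,e^{\mathrm itM}\,dt .$$
On the generalized eigenspace of $\mu$, this equals $\sum_jg^{(j)}(\mu)(M-\mu)^j/j!$. In particular $g(M)$ is real. The construction respects intertwining relations between matrices.

Let $\mathcal I$ be the canonical interpolant onto $\mathcal P^-_{q+n+2}\Lambda^k$. It is determined by preserving the moments $\int_F\operatorname{tr}w\wedge z$ on every $m$-face $F$, for $z\in\mathcal P_{q+n+1+k-m}\Lambda^{m-k}(F)$. It commutes with traces and, by Stokes' theorem, with $d$ [AFW, §§4–5]. These statements apply to regular forms. In particular, $Y_N\mathcal Iw=Y_Nw$ for $N\le q$.

With $p_*=p+n+1$, define on each element
$$\Pi w=g(\mathcal L/p_*^2)\,\mathcal Iw .$$
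Since $\mathcal L$ commutes with $d$ and with traces, $\Pi w$ is conforming and (a) holds. By (2.4), the degree $r$ of $\Pi w$ satisfies $r(r-1)<(1+\theta)^2p_*^2$, so $r\le q$.

By (2.8), $g(\mathbf M_p/p_*^2)$ is the identity. Hence $Y_p\Pi w=Y_pw$, and the blocks with $F=T$ give (b).

Finally, $\Pi w$ has degree at most $q$, and $q\le2p_*$. The growth bound in (2.8) and the rapid decay of $\hat g$ give
$$\|\Pi w\|_T\lesssim|Y_q\Pi w|_q=|g(\mathbf M_q/p_*^2)\,Y_qw|_q\lesssim|Y_qw|_q .$$
For $\sigma,\tau\subset F$, the functions $w_\sigma|_F$ and $(dw)_\tau|_F$ are components of $\operatorname{tr}_Fw$ and $\operatorname{tr}_Fdw$. Since $q\ge p$, this proves (c) on the standard simplex with $\delta=p^{-2}$. Affine scaling gives the general case. ∎

## 3. Smoothing on patches

### 3.1 Charts

For a face $\sigma$, let $\omega_\sigma$ be the union of the elements containing $\sigma$, and $h_\sigma$ its diameter. Let $W_\sigma^j\subset H\Lambda^j(\omega_\sigma)$ consist of the forms with zero trace on those facets of $\Gamma$ that contain $\sigma$.

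Inside the tangent cone at the barycentre of $\sigma$, the patch $\omega_\sigma$ is the unit sublevel set of the homogeneous extension of $\max_{i\in\sigma}\big(1-(\dim\sigma+1)\lambda_i\big)$. Apply the map from (PL), and then reflect in the facets of $O_m$. The result is a set
$$D=\{x\in\mathbb R^n:\mu(x)\le1\},$$
where $\mu$ is Lipschitz, positively homogeneous and positive away from $0$.

Transport forms by pullback. Extend them oddly (under pullback by the reflection) across the facets that correspond to $\Gamma$, and evenly across the others. This commutes with $d$ and gives two identifications.

* $W_\sigma^j$ corresponds to the forms in $H\Lambda^j(D)$ with these parities.
* For $\sigma=a$, the space $V_a^j$ corresponds to the forms in $H\Lambda^j(\mathbb R^n)$ with these parities that vanish outside $D$.

Smooth forms in the chart pull back to regular forms. By dilation and mollification, regular forms are dense in $W_\sigma^j$.

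The charts can be chosen uniformly, by the reference-patch argument used for example in [CV2]. Shape regularity bounds the number of elements in a patch. By (PL), these elements are connected through facets, so they have comparable sizes. Hence only finitely many combinatorial types of patch occur, where the type records $\sigma$ and the facets in $\Gamma$.

Fix once and for all one representative of each type, together with its chart. Every patch is mapped onto its representative by a simplicial homeomorphism that scales lengths on each element by $\approx h_\sigma^{-1}$. We use the composite chart. All constants coming from charts then depend only on $n$ and $\gamma$.

### 3.2 Homotopies

Let $\vartheta$ be a smooth radial probability density supported in the ball of radius $1/(2\operatorname{Lip}\mu)$ about $0$. For a $j$-form $v$ in the chart, put
$$S_tv(x)=(1+t)^j\int\vartheta(y)\,v(x+t(x-y))\,dy,$$
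$$K_tv(x)=(1+t)^{j-1}\int\vartheta(y)\,\iota_{x-y}v(x+t(x-y))\,dy .$$
The operator $S_t$ is an average of pullbacks by dilations. Cartan's formula gives
$$dS_t=S_td,\qquad\partial_tS_t=dK_t+K_td. \tag{3.1}$$
Both operators preserve parities. For $y\in\operatorname{supp}\vartheta$ and $t\ge-1$,
$$|\mu(x+t(x-y))-(1+t)\mu(x)|\le|t|/2. \tag{3.2}$$

Taking $-1\le t\le0$ in (3.2) shows that $D$ is star-shaped with respect to a ball containing $\operatorname{supp}\vartheta$. On such a domain, $P=\int_{-1}^0K_t\,dt$ is the regularized Poincaré operator of Costabel and McIntosh [CM, §§3–4]. It is bounded in $L^2$. It satisfies $dP+Pd=\mathrm{id}$ on forms of positive degree, and $v-Pdv$ is constant for $0$-forms $v$.

Transporting back, we obtain $P:W_\sigma^j\to W_\sigma^{j-1}$ with
$$\|Pv\|_{\omega_\sigma}\lesssim h_\sigma\|v\|_{\omega_\sigma},\qquad dPv+Pdv=v\quad(j\ge1). \tag{3.3}$$
For $j=0$ we put $Pv=0$. Then $v-Pdv$ is a constant in $W^0_\sigma$, so it vanishes if $\sigma\subset\Gamma$.

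For $t>0$ we use $S_t$ and $K_t$ on $V_a^j$, keeping the same names for the transported operators.

**Lemma 5.** Let $v\in V_a^j$ and $h=h_a$. For $t>0$, the forms $S_tv\in V_a^j$ and $K_tv\in V_a^{j-1}$ are regular. As $t\to0$, $S_tv\to v$ in $H\Lambda^j$. For every face $F$ of the patch, of codimension $c\ge0$,
$$\|\operatorname{tr}S_tv\|_F+h^{-1}\|\operatorname{tr}K_tv\|_F\lesssim(th)^{-c/2}\|v\|_{\omega_a}\qquad(0<t\le1), \tag{3.4}$$
$$t^{n-j}\|\operatorname{tr}S_tv\|_F+t^2h^{-1}\|\operatorname{tr}K_tv\|_F\lesssim h^{-c/2}\|v\|_{\omega_a}\qquad(t\ge1). \tag{3.5}$$

*Proof.* Work in the chart. By (3.2), both forms are supported in $\{\mu\le(1+t/2)/(1+t)\}$, which lies in the interior of $D$. The substitution $x'=x+t(x-y)$ shows that they are smooth in $(t,x)$. It also shows that $S_t$ is a mollification followed by a dilation. Together with $dS_t=S_td$, this gives the convergence.

For $t\le1$, Cauchy–Schwarz gives
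$$|S_tv(x)|^2+|K_tv(x)|^2\lesssim t^{-n}\int_{|x'-(1+t)x|\le Ct}|v(x')|^2\,dx' .$$
The image of $F$ consists of boundedly many flat pieces of dimension $n-c$. For fixed $x'$, the admissible points $x$ in this image therefore have measure $\lesssim t^{n-c}$. Fubini's theorem and scaling give (3.4).

For $t\ge1$, the same substitution gives $|S_tv|\lesssim t^{j-n}\|v\|$. Since $|x-y|=|x'-x|/t\lesssim1/t$ for $x,x'\in D$, it also gives $|K_tv|\lesssim t^{j-n-2}\|v\|$. Scaling gives (3.5). ∎

## 4. Estimates on one patch

Fix a vertex $a$ and drop its index. The energy norm on the patch is equivalent to the one with the constant coefficients $\varepsilon_a,\kappa_a$. In the estimates below, $\varepsilon$ and $\kappa$ denote these constants.

Let $\mathcal R(v)=(A,v)-(B,dv)$ with piecewise $H^1$ forms $A$ and $B$. Put
$$R=A-d^*B,\qquad J=[\![\iota_\nu B]\!],\qquad R'=d^*A,\qquad J'=[\![\iota_\nu A]\!].$$
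For $k=0$, the primed quantities are zero. For regular $w\in V_a^k$ and $\varphi\in V_a^{k-1}$, Green's formula gives
$$\mathcal R(w)=(R,w)-(J,\operatorname{tr}w)_\Sigma,\qquad\mathcal R(d\varphi)=(R',\varphi)+(J',\operatorname{tr}\varphi)_\Sigma. \tag{4.1}$$
For a length $s>0$, define
$$\xi(s)=s\|R\|_\omega+s^{1/2}\|J\|_\Sigma,\qquad\xi'(s)=s\|R'\|_\omega+s^{1/2}\|J'\|_\Sigma .$$

**Lemma 6.** For $v\in V_a^k$ and $0<s\le h$,
$$|\mathcal R(v-S_{s/h}v)|\lesssim\xi'(s)\|v\|+\xi(s)\|dv\|. \tag{4.2}$$
Moreover, with $s_0=\min(h,\ell)$,
$$\|\mathcal R\|_*\lesssim\kappa^{-1/2}\xi'(s_0)+\varepsilon^{-1/2}\xi(s_0). \tag{4.3}$$

*Proof.* By (3.1),
$$\frac d{dt}\mathcal R(S_tv)=\mathcal R(dK_tv)+\mathcal R(K_tdv).$$
For $t\le1$, equations (4.1) and (3.4) bound this in modulus by a constant times
$$\big(h\|R'\|+(h/t)^{1/2}\|J'\|\big)\|v\|+\big(h\|R\|+(h/t)^{1/2}\|J\|\big)\|dv\| .$$
Integrating over $0<t<s/h$ gives (4.2).

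If $\ell<h$, take $s=\ell$. Equations (4.1) and (3.4) give
$$|\mathcal R(S_{\ell/h}v)|\lesssim\ell^{-1}\xi(\ell)\|v\|=\varepsilon^{-1/2}\xi(\ell)\,\kappa^{1/2}\|v\|.$$
Adding (4.2) proves (4.3) in this case.

If $h\le\ell$, integrate over $0<t<\infty$ instead. By (3.5), the range $t\ge1$ contributes at most a constant times $\xi'(h)\|v\|+\xi(h)\|dv\|$. Also $\mathcal R(S_tv)\to0$ as $t\to\infty$, because $k<n$. This proves (4.3). ∎

The next lemma uses Verfürth's squeezed bubbles [V]. At widths below $h/p^2$ they lose no power of $p$.

**Lemma 7.** If $A$ and $B$ are piecewise polynomial of degree at most $p$, and $0<s\le\delta=h/p^2$, then
$$\xi(s)\lesssim(\varepsilon^{1/2}+\kappa^{1/2}s)\|\mathcal R\|_*,\qquad\xi'(s)\lesssim\kappa^{1/2}\|\mathcal R\|_* .$$

*Proof.* Put $M=(\varepsilon^{1/2}+\kappa^{1/2}s)\|\mathcal R\|_*$ and $t=s/h\le p^{-2}$. For $w\in V_a^k$ with Lipschitz coefficients,
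$$|\mathcal R(w)|\lesssim M\big(\|\nabla w\|+s^{-1}\|w\|\big). \tag{4.4}$$

On an element $T$ take $w=\min(1,\lambda_0/t,\dots,\lambda_n/t)\,R$, extended by zero. By (2.1),
$$(R,w)\gtrsim\|R\|_T^2,\qquad\|\nabla w\|+s^{-1}\|w\|\lesssim s^{-1}\|R\|_T.$$
So (4.1) and (4.4) give $s\|R\|_T\lesssim M$.

Now let $F\subset\Sigma$ be a facet. In each element $T\supset F$, number the vertices so that $F=\{\lambda_0=0\}$. Let $\pi:T\to F$ be the affine map that fixes $F$ and sends $a_0$ to $a_1$. Composing coefficientwise, put
$$w=t^{-1}\big(\min(t,\lambda_1,\dots,\lambda_n)-\lambda_0\big)_+\;J\circ\pi .$$
This form is continuous across $F$ and vanishes on all other facets. Its support lies in the slab $\{\lambda_0\le t\}$, and $\pi$ translates each slice $\{\lambda_0=\text{const}\}$ into $F$. Hence (2.1), applied on $F$, gives
$$(J,\operatorname{tr}w)_F\gtrsim\|J\|_F^2,\qquad\|w\|\lesssim s^{1/2}\|J\|_F,\qquad\|\nabla w\|\lesssim s^{-1/2}\|J\|_F .$$
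By (4.1) and (4.4), $s^{1/2}\|J\|_F\lesssim M+s\|R\|_\omega\lesssim M$. This proves the first claim.

The functional $\varphi\mapsto\mathcal R(d\varphi)$ satisfies (4.4) with $M=\kappa^{1/2}\|\mathcal R\|_*$, because $dd\varphi=0$. The same argument, with the second formula in (4.1), proves the second claim. ∎

**Proof of Theorem 2.** We smooth and then interpolate, as in [S, CW], but at the scale $h/p^2$. Let $v\in V_a^k$ with $\|v\|_E=1$. Put $w=S_{c\delta/h}v$, where $c\in(0,1]$ will be chosen below.

We have $\xi(c\delta)\le c^{1/2}\xi(\delta)$, and likewise for $\xi'$. The hypothesis $\delta\le\ell$ means $\kappa^{1/2}\delta\le\varepsilon^{1/2}$. So (4.2) and Lemma 7 give
$$|\mathcal R(v-w)|\le C_1c^{1/2}\|\mathcal R\|_*,\qquad C_1=C_1(n,\gamma).$$
Fix $c$ so that $C_1c^{1/2}\le\frac12$.

By Proposition 4(a), $\Pi w\in V_{a,q}^k$ and $d\Pi w=\Pi dw$. By (b), applied to $w$ and to $dw$, we have $\mathcal R(w)=\mathcal R(\Pi w)$. Apply (c) to $w$ and to the closed form $dw=S_{c\delta/h}dv$, and use (3.4). The powers of $\delta$ attached to the faces cancel, leaving
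$$\|\Pi w\|\lesssim\|v\|+\delta\|dv\|,\qquad\|d\Pi w\|\lesssim\|dv\| .$$
Since $\delta\le\ell$, it follows that $\|\Pi w\|_E\lesssim1$. Therefore
$$\mathcal R(v)\le\tfrac12\|\mathcal R\|_{*,a}+C\|\mathcal R\|_{*,a,q}.$$
Take the supremum over $v$ and absorb the first term. ∎

**Lemma 8.** If $a$ is unresolved, then
$$\|\mathcal R_h\|_{*,a}\lesssim\eta_a\lesssim\|\mathcal R_h\|_{*,a}+\operatorname{osc}_a.$$

*Proof.* Here $\ell<\delta\le h$. Write $\mathcal R_h(v)=(A,v)-(B,dv)$ as in Section 1.1, so that $B$ is piecewise polynomial of degree at most $p$. Split
$$\mathcal R_h(v)=(R,v)+\widetilde{\mathcal R}(v),\qquad\widetilde{\mathcal R}(v)=(d^*B,v)-(B,dv).$$
The first term has dual norm $\lesssim\kappa^{-1/2}\|R\|$.

For $\widetilde{\mathcal R}$, both element residuals vanish and the first jump is $J$. Since $d^*=-\sum_i\iota_{e_i}\partial_i$ in orthonormal coordinates, the second jump on a facet $F$ is
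$$[\![\iota_\nu d^*B]\!]=-d_F^*J,$$
where $d_F^*$ is the codifferential of $F$. By (2.1), its norm is $\lesssim\delta^{-1}\|J\|_F\le\ell^{-1}\|J\|_F$. Now (4.3) gives
$$\|\widetilde{\mathcal R}\|_*\lesssim(\kappa^{-1/2}\ell^{-1/2}+\varepsilon^{-1/2}\ell^{1/2})\|J\|_\Sigma=2(\varepsilon\kappa)^{-1/4}\|J\|_\Sigma .$$
This proves the first inequality.

For the second, note that $\eta_a=\varepsilon^{-1/2}\xi(\ell)$. If $f$ is piecewise polynomial of degree at most $p$, Lemma 7 with $s=\ell$ gives $\eta_a\lesssim\|\mathcal R_h\|_*$. In general, replacing $f$ by $f_h$ while keeping $u_h$ fixed changes both sides by at most $C\kappa^{-1/2}\|f-f_h\|_\omega$. ∎

## 5. Localization and proof of Theorem 1

The next lemma replaces the global regular decomposition of [LZ]. Its proof is a quantitative form of Weil's Čech–de Rham argument [W]. Related decompositions appear in [S, FW].

**Lemma 9.** Every $v\in V^k$ can be written as $v=v_W+\sum_av_a$, where $v_W\in V^k$ is a Whitney form, $v_a\in V_a^k$, and
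$$\sum_a\|v_a\|_E^2\lesssim\|v\|_E^2.$$

*Proof.* **Step 1: cochains.** Let $\phi_\sigma$ be the Whitney form of an oriented $m$-face $\sigma$, normalized by $\int_\sigma\phi_\sigma=1$. With the incidence numbers $[\tau:\sigma]$,
$$d\phi_\sigma=\sum_\tau[\tau:\sigma]\phi_\tau,\qquad|\phi_\sigma|+h_\sigma|d\phi_\sigma|\lesssim h_\sigma^{-m}.$$
The form $\phi_\sigma$ is supported in $\omega_\sigma$ and has zero trace on every facet not containing $\sigma$. Hence $\phi_\sigma\wedge w\in V_a^{m+j}$ for every $w\in W_\sigma^j$ and every vertex $a$ of $\sigma$. This is clear for regular $w$ and follows in general by density.

For a family $c=(c_\sigma)$ indexed by the $m$-faces, with $c_\sigma\in W_\sigma^j$, put
$$(\partial c)_\tau=\sum_\sigma[\tau:\sigma]\,c_\sigma|_{\omega_\tau},\qquad\mathcal Cc=\sum_\sigma\phi_\sigma\wedge c_\sigma .$$
Let $d$ and $P$ act componentwise. Then
$$\partial\partial=0,\qquad d\partial=\partial d,\qquad d\,\mathcal Cc=\mathcal C\partial c+(-1)^m\mathcal C\,dc.$$

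**Step 2: the decomposition.** For $w\in V^j$ define
$$Z_0w=(w|_{\omega_a})_a,\qquad Z_{m+1}w=(-1)^{m+1}\partial PZ_mw\quad(m<j).$$
Then $\partial Z_mw=0$. Induction using (3.3) gives $dZ_mw=(-1)^mZ_mdw$ for $m\le j$.

Put $H_m=(-1)^m\mathcal CPZ_m$. For $v\in V^k$, the preceding identities give
$$dH_mv+H_mdv=\mathcal CZ_mv-\mathcal CZ_{m+1}v\quad(m<k),\qquad H_kdv=\mathcal CZ_kv-v_W,$$
where $v_W=\mathcal C(Z_kv-PdZ_kv)$. The components of $Z_kv-PdZ_kv$ are constants, and they vanish for $\sigma\subset\Gamma$. So $v_W$ is a Whitney form in $V^k$.

Since $\mathcal CZ_0v=v$, summation gives
$$v=v_W+\sum_{m\le k}\ \sum_{\dim\sigma=m}(-1)^mz_\sigma,\qquad z_\sigma=d(\phi_\sigma\wedge\alpha_\sigma)+\phi_\sigma\wedge\beta_\sigma,$$
with $\alpha=PZ_mv$ and $\beta=PZ_mdv$. Note that $\alpha=0$ when $m=k$. Assign each $z_\sigma$ to one vertex $a$ of $\sigma$. Then $z_\sigma\in V_a^k$.

**Step 3: bounds.** Write $h=h_\sigma$, and take the norms of $v$ and $dv$ over $\bigcup_{a\in\sigma}\omega_a$. We have $d\alpha=Z_mv-(-1)^m\beta$ for $m<k$, and $d\beta=Z_mdv$. Repeated use of (3.3) gives
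$$\|\alpha_\sigma\|\lesssim h^{m+1}\|v\|,\qquad\|d\alpha_\sigma\|\lesssim h^m(\|v\|+h\|dv\|),\qquad\|\beta_\sigma\|+h\|d\beta_\sigma\|\lesssim h^{m+1}\|dv\| .$$
Hence $\|z_\sigma\|\lesssim\|v\|+h\|dv\|$ and $\|dz_\sigma\|\lesssim\|dv\|$. By bounded overlap, the decomposition satisfies
$$\sum_a\|v_a\|_E^2\lesssim\|v\|_E^2+\sum_T\kappa_Th_T^2\|dv\|_T^2. \tag{5.1}$$

**Step 4: removing the last term.** Let $\lambda_a$ be the hat function of $a$. If $h_a>\ell_a$, then $\lambda_av\in V_a^k$ and, by the product rule, $\|\lambda_av\|_E\lesssim\|v\|_{E,\omega_a}$. Put
$$\tilde v=v-\sum_{h_a>\ell_a}\lambda_av=\sum_{h_a\le\ell_a}\lambda_av .$$
The first expression shows that $\|\tilde v\|_E\lesssim\|v\|_E$. The second shows that $\tilde v$ is supported on elements with $\kappa_Th_T^2\lesssim\varepsilon_T$. For $\tilde v$, the right side of (5.1) is therefore $\lesssim\|v\|_E^2$. Decompose $\tilde v$ by Step 2 and add back the terms $\lambda_av$. ∎

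**Proof of Theorem 1.** Let $e=u-u_h$, so that $\mathcal R_h(v)=(\varepsilon\,de,dv)+(\kappa e,v)$. Then
$$\|\mathcal R_h\|_{*,a,q_a}\le\|\mathcal R_h\|_{*,a}\le\|e\|_{E,\omega_a}.$$
Together with Lemma 8, this proves both lower bounds.

Apply Lemma 9 to $e$. Since $\mathcal R_h$ vanishes on Whitney forms,
$$\|e\|_E^2=\sum_a\mathcal R_h(e_a)\lesssim\Big(\sum_a\|\mathcal R_h\|_{*,a}^2\Big)^{1/2}\|e\|_E. \tag{5.2}$$
At unresolved vertices, Lemma 8 gives $\|\mathcal R_h\|_{*,a}\lesssim\eta_a$.

At a resolved vertex, apply Theorem 2 to $\mathcal R_h-(f-f_h,\cdot)$. The triangle inequality gives
$$\|\mathcal R_h\|_{*,a}\lesssim\eta_a+\|(f-f_h,\cdot)\|_{*,a}.$$
Taking the infimum over $f_h$ and inserting the result in (5.2) proves the upper bound. The final equivalence follows because each element lies in $n+1$ vertex patches. ∎

Combining (5.2) with (4.3) also shows that the original bound $\|u-u_h\|_E\lesssim\eta_{\rm LZ}$ holds with a constant independent of $\Omega$ and $\Gamma$.

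## 6. Why both branches of the estimator are needed

In this section the coefficients are constant.

**The estimator of [LZ] is not $p$-robust.** Let $1\le k\le n-1$ and use elements of degree $p$. On one element $T$, choose a nonzero $z\in\mathcal P_{p+1}(T)$ orthogonal to $\mathcal P_p(T)$. Then $G_\emptyset z=(p+1)(p+n+1)z$. Testing this equation with $z$ gives $h_T\|\nabla z\|_T\gtrsim p\|z\|_T$.

Let $f=z\,dx_{i_1}\wedge\dots\wedge dx_{i_k}$ on $T$ and $f=0$ elsewhere. Choose the Cartesian indices to include one that maximizes $\|\partial_iz\|_T$. Then $u_h=0$ and $\|u-u_h\|_E\le\kappa^{-1/2}\|f\|$. Consequently, for all $\varepsilon,\kappa>0$,
$$\eta_{\rm LZ}\ge\kappa^{-1/2}h_T\|d^*f\|_T\gtrsim p\,\|u-u_h\|_E .$$
For the same data, Theorem 1 with $p_a=p+1$ gives a uniform equivalence without oscillation.

**The threshold in Theorem 2 is sharp.** Let $\ell\le h/p^2$. Take polynomial data of degree at most $p$ with $A=d^*B$ and $J\ne0$, so that $R=0$. Lemma 7 gives
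$$\|\mathcal R\|_{*,a}\gtrsim\kappa^{-1/2}\ell^{-1/2}\|J\|_\Sigma.$$
On the other hand, (4.1) and the trace inequality in (2.1) give, for any $q\geq1$,
$$\|\mathcal R\|_{*,a,q}\lesssim\kappa^{-1/2}qh^{-1/2}\|J\|_\Sigma.$$
Thus $\|\mathcal R\|_{*,a,q}\lesssim(\ell q^2/h)^{1/2}\|\mathcal R\|_{*,a}$. Local problems of degree $q=O(p)$ therefore capture a vanishing fraction of the residual as $\ell p^2/h\to0$.
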